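# A short proof of Zamir's bounds for (k,2)-CSP, without uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zamir showed that Unique $(k,2)$-CSP can be solved in time $O(2.232^n)$, $O(2.641^n)$ and $O(3.042^n)$ for $k=5,6,7$, by combining PPSZ with the Beigel–Eppstein branching algorithm. We give a short, self-contained proof that uses neither. A five-rule randomized procedure solves every satisfiable instance with probability at least $((k-1)!)^{-n/(k-1)}$. This gives the bases $2.214$, $2.606$ and $2.994$, beats the PPSZ bound for every $k\ge3$, and does not need the solution to be unique.

## 1. Previous results and what is new

An instance of $(k,2)$-CSP has $n$ variables with $k$ possible values each, and arbitrary constraints on at most two variables. In *Unique* $(k,2)$-CSP, the instance is promised to have at most one solution. Throughout, $k$ is fixed and $O^*$ hides factors polynomial in $n$.

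Beigel and Eppstein [2] obtained time $O(1.3645^n)$ for $k=3$ and $O((0.4518k)^n)$ for $k\ge4$, by a long case analysis. They also gave a simple $O^*(2^{n/2})$ algorithm for $k=3$. Feder and Motwani [4] obtained $O^*((k!)^{n/k})$. For very large $k$, Williams's exponential-space matrix multiplication method [10] is faster.

For the unique case, Hertli et al. [5] adapted the PPSZ algorithm and obtained time $P_k^{\,n+o(n)}$, with $P_k$ defined in Section 4. Li and Scheder [7] improved this base by an unspecified amount. Zamir [11] stated an improvement over $P_k$ for $k\ge5$ and computed it for $k=5,6,7$. The bases are as follows.

| $k$ | Feder–Motwani | Beigel–Eppstein | Hertli et al. (unique) | Zamir (unique) | This paper |
|---|---|---|---|---|---|
| 5 | 2.606 | 2.259 | 2.254 | 2.232 | **2.214** |
| 6 | 2.994 | 2.711 | 2.652 | 2.641 | **2.606** |
| 7 | 3.381 | 3.163 | 3.045 | 3.042 | **2.994** |

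Put $f_m=(m!)^{1/m}$ for $m\ge1$, and $f_0=1$.

**Theorem 1.** *For every $k\ge2$, there is a randomized algorithm that finds a solution of any satisfiable $(k,2)$-CSP instance with probability at least $0.99$, in time $O^*(f_{k-1}^{\,n})$ and polynomial space. It never outputs a non-solution.*

We have $24^{1/4}<2.214$, $120^{1/5}<2.606$ and $720^{1/6}<2.994$, so Theorem 1 implies all three of Zamir's bounds. Section 4 shows that $f_{k-1}<P_k$ for every $k\ge3$, which gives his statement for all $k\ge5$.

**What is simpler.** Zamir's proof uses the critical-clause-tree analysis of PPSZ and the full Beigel–Eppstein case analysis. It then optimizes a switching time and evaluates integrals numerically, one for each partition of $k-1$. The proof below needs none of these and relies on no cited result. It consists of an elementary elimination lemma and one potential function, checked against five rules.

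**Borrowed ideas.** The elimination lemma is due to Beigel and Eppstein [2], and we reprove it. For $k=3$, our procedure is essentially their simple $O^*(2^{n/2})$ algorithm. The rounding step is randomized pipage rounding, also called dependent rounding [1, 9]. The new idea is to apply that step to two conflicting values, along a line on which the remaining cost is constant.

**Subexponential algorithms.** Two manuscripts of October 2026 [3, 8] claim to refute the Exponential Time Hypothesis. We rely on the account in [6] and have not checked their proofs. After encoding values in binary, their results would give time $2^{o(n)}$ for every fixed $k$, superseding all the bounds above. We therefore claim no running-time record. Our contribution is an elementary proof, whereas that route to Zamir's theorem requires a full refutation of the hypothesis.

## 2. The algorithm

### Instances

We identify each variable with its *domain*, the set of its values, and take the domains to be disjoint. Constraints are given as *forbidden sets*. Each forbidden set has at most two values, and at most one from any domain. The empty set may be forbidden.

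A *solution* is a set that has one value from each domain and contains no forbidden set. Distinct values $u,v$ *conflict* if $\{u,v\}$ is forbidden.

To *delete* a value is to remove it from its domain and discard the forbidden sets containing it. The solutions afterwards are exactly the old solutions that avoid that value.

**Lemma 2 (elimination).** *Let $D$ be a domain such that either (a) some $u\in D$ lies in no forbidden set, or (b) $|D|=2$. In polynomial time one can construct an instance on the other domains whose solutions are exactly the sets $\alpha\setminus D$, where $\alpha$ is a solution of the original instance.*

*Proof.* In case (a), discard $D$ and the forbidden sets meeting it. Every solution of what remains extends by $u$.

In case (b), let $D=\{a,b\}$. For all forbidden sets $A\ni a$ and $B\ni b$, forbid $(A\cup B)\setminus D$, which has at most two values. (Skip it if it has two values from the same domain.) Then discard $D$ and the forbidden sets meeting it.

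Consider an assignment to the other domains that contains none of the old forbidden sets. It fails to extend by $a$ exactly when it contains some $A\setminus\{a\}$, and similarly for $b$. So it has no extension exactly when it contains one of the new sets. ∎

### The cost function

For $m\ge1$ and $0\le p\le1$, define
$$\lambda_m=\ln\frac{m}{f_{m-1}},\qquad c_m(p)=f_{m-1}\,e^{\lambda_m p}=f_{m-1}^{\,1-p}\,m^{p}.$$
Since $f_m^{\,m}=m\,f_{m-1}^{\,m-1}$, we have
$$c_m(0)=f_{m-1},\qquad c_m(1/m)=f_m,\qquad c_m(1)=m. \tag{1}$$
Clearly $\lambda_1=0$. For $m\ge2$, the telescoping product $\prod_{j=1}^{m-1}(1+1/j)^j=m^{m-1}/(m-1)!$ gives
$$\lambda_m=\frac1{m-1}\sum_{j=1}^{m-1}j\ln\Bigl(1+\frac1j\Bigr)\in(0,1). \tag{2}$$
Therefore
$$c_m(p)\ge f_{m-1}\ge1\qquad\text{and}\qquad c_m(p)=m\,e^{-\lambda_m(1-p)}\ge m\,e^{p-1}\ge mp. \tag{3}$$

### One run

At any time, at most two values are *marked*, and each marked value $u$ has a *weight* $p_u\in[0,1]$. When a value is marked in a domain of size $m+1$, it receives weight $1/m$. It stays marked until it leaves the instance. Initially nothing is marked.

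While a domain remains, apply the first applicable rule.

1. **Keep.** If a marked $u$ has $p_u=1$, choose another value $u'$ of its domain uniformly at random. Delete all values of that domain except $u$ and $u'$. Eliminate the domain by Lemma 2(b).

2. **Drop.** If a marked $u$ has $p_u=0$, or if $u$ is marked and $\{u\}$ is forbidden, delete $u$.

3. **Round.** If two values $u,v$ are marked, in domains of sizes $m+1$ and $m'+1$, consider the line through $(p_u,p_v)$ on which $\lambda_m p_u+\lambda_{m'}p_v$ is constant. It meets the boundary of $[0,1]^2$ in two points. Move $(p_u,p_v)$ to one of them at random, with the probabilities that leave its expectation unchanged.

4. **Take.** If a marked $u$ lies in no forbidden set, eliminate its domain by Lemma 2(a).

5. **Mark.** If one value is marked, mark any value that conflicts with it. If none is marked, mark any value.

**The rules are well defined.** In Mark, a conflicting value exists because Drop and Take did not apply. Two marked values always conflict, so they lie in different domains. Hence the domain of a marked value does not change until that value leaves the instance.

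A value marked in a two-element domain has weight $1$ and goes straight to Keep. So every domain retains at least two values. In Round, $m,m'\ge2$ and $(p_u,p_v)$ is in the interior of the square, because Keep and Drop did not apply.

**A run has at most $3kn$ steps.** Keep, Drop and Take each remove at least one of the $kn$ values. Each value is marked at most once. Each Round is followed immediately by Keep or Drop.

**Output.** When no domain remains, report failure if the empty set is forbidden. Otherwise the empty assignment is a solution. Undo the eliminations in reverse order, extending the solution each time by Lemma 2, and output the resulting solution of the input.

## 3. Proof of Theorem 1

Fix any solution $\alpha$ of the input. Call $\alpha$ *alive* as long as none of its values has been deleted. Eliminating a domain does not count as deletion. By Lemma 2, while $\alpha$ is alive, its restriction to the remaining domains solves the current instance. In particular, the run succeeds if $\alpha$ is alive at the end.

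To each remaining domain $D$, of size $m+1$, assign the factor
$$\psi_D=\begin{cases}
1/f_m&\text{if $D$ has no marked value},\\[2pt]
1/c_m(p_u)&\text{if $D$ has a marked value $u\notin\alpha$},\\[2pt]
m\,p_u/c_m(p_u)&\text{if $D$ has a marked value $u\in\alpha$}.
\end{cases}$$
Let $\Psi=\prod_D\psi_D$ while $\alpha$ is alive, and $\Psi=0$ afterwards.

**Claim.** *From any state, the next step does not decrease $\Psi$ in expectation.*

We may assume $\Psi>0$, and we check each rule.

* **Keep.** By (1), the factor of $u$'s domain is $1$ if $u\in\alpha$, and $1/m$ otherwise. This is exactly the probability that $\alpha$ stays alive. The factor then disappears, so the expectation is unchanged.

* **Drop.** We have $u\notin\alpha$, since otherwise $p_u=0$ would give $\Psi=0$, and $\{u\}$ could not be forbidden. So $\alpha$ stays alive. The factor changes from $1/c_m(p_u)$ to $1/f_{m-1}$, which is no smaller by (3).

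* **Round.** The product of the two denominators is
$$f_{m-1}\,f_{m'-1}\exp(\lambda_m p_u+\lambda_{m'}p_v),$$
which does not change. Since $u$ and $v$ conflict, at most one of them is in $\alpha$. So the product of the two numerators is $1$, $mp_u$ or $m'p_v$. In each case its expectation is unchanged.

* **Take.** The solution $\alpha$ stays alive, and one factor disappears. That factor is at most $1$ by (3).

* **Mark.** At weight $1/m$, both marked forms of the factor equal $1/f_m$ by (1). So $\Psi$ is unchanged.

This proves the claim. Initially $\Psi=f_{k-1}^{-n}$. At the end, after at most $3kn$ steps, $\Psi$ is the indicator that $\alpha$ is alive. Hence
$$\Pr[\text{the run succeeds}]\ \ge\ \mathbb E[\Psi_{\rm end}]\ \ge\ f_{k-1}^{-n}.$$
Performing $O(f_{k-1}^{\,n})$ independent runs proves the theorem. ∎

**Finite precision.** Exact real arithmetic is not needed. In Round, replace each $\lambda_m$ by a positive integer multiple $\ell_m$ of $1/(kn)$ with $|\ell_m-\lambda_m|\le1/(kn)$, and keep the definition of $\Psi$. Each Round then multiplies the product of the denominators by at most $e^{2/(kn)}$. There are at most $kn$ Rounds, so the success bound loses a factor of at most $e^2$.

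The numbers $\ell_m p_u$ remain integer multiples of $1/(kn\cdot k!)$. Thus all weights and probabilities are rationals with $O(\log n)$ bits. The random choices can be made from fair coins by rejection sampling, with a cutoff on the total time.

## 4. Comparison with PPSZ for every k

This section only compares two explicit constants. It is not needed for Theorem 1 or for the bounds at $k=5,6,7$.

Let $k\ge3$ and $m=k-1$. Put
$$b_j(s)=\binom mj(1-s)^js^{m-j},\qquad h(s)=\sum_{j=0}^m b_j(s)\ln(1+j).$$
For $t\in[0,1]$, let $q(t)$ be the least nonnegative root of $q=t+(1-t)q^m$. The base of Hertli et al., written $k^{S_{k,2}}$ in [11], is defined by
$$\ln P_k=\int_0^1h(q(t))\,dt.$$

**Proposition 3.** *For every $k\ge3$, we have $f_{k-1}<P_k$.*

*Proof.* Let $a_j=j\ln(1+1/j)$ for $j\ge1$, and $\varphi(s)=s^m/(1-s^m)$ for $0\le s<1$. Both are strictly increasing. We have $h(1)=0$, and differentiation gives
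$$-(1-s)\,h'(s)=\sum_{j=1}^m a_j\,b_j(s)\ \ge\ 0.$$
The function $k\,b_j$ is the density of the $(j+1)$-th largest of $k$ independent uniform points in $[0,1]$. In particular $\int_0^1 b_j=1/k$, so $\int_0^1h=\ln f_k$.

If $0\le t\le s-(1-s)\varphi(s)=(s-s^m)/(1-s^m)$, then $t+(1-t)s^m\le s$. The intermediate value theorem then gives $q(t)\le s$. Write $h(q(t))=\int_{q(t)}^1-h'(s)\,ds$, exchange the order of integration, and integrate the term $-s\,h'(s)$ by parts. This yields
$$\ln P_k\ \ge\ \int_0^1-h'(s)\bigl(s-(1-s)\varphi(s)\bigr)\,ds\ =\ \ln f_k-\frac1k\sum_{j=1}^m a_j\,\omega_j,$$
where $\omega_j=\int_0^1k\,b_j(s)\,\varphi(s)\,ds$.

Since $\sum_{j=1}^m b_j(s)=1-s^m$, we have $\sum_{j=1}^m\omega_j=k\int_0^1s^m\,ds=1$. Also, $\omega_j$ is the mean of $\varphi$ at the $(j+1)$-th largest point, so $\omega_1>\dots>\omega_m$. Chebyshev's sum inequality and (2) give
$$\sum_{j=1}^m a_j\,\omega_j<\frac1m\sum_{j=1}^m a_j=\lambda_k.$$
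Hence $\ln P_k>\ln f_k-\lambda_k/k$, and the right side equals $\ln f_{k-1}$ by (1). ∎

Theorem 1 and Proposition 3 give Zamir's theorem in full, with smaller bases for $k=5,6,7$ and without the uniqueness promise.

## References

1. A. Ageev and M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *J. Combinatorial Optimization* 8, 2004.
2. R. Beigel and D. Eppstein. 3-coloring in time $O(1.3289^n)$. *J. Algorithms* 54:168–204, 2005. arXiv:cs/0006046.
3. Claude (Anthropic). Manuscript on subexponential-time satisfiability, 2026, as cited in [6].
4. T. Feder and R. Motwani. Worst-case time bounds for coloring and satisfiability problems. *J. Algorithms* 45:192–201, 2002.
5. T. Hertli, I. Hurbain, S. Millius, R. Moser, D. Scheder and M. Szedlák. The PPSZ algorithm for constraint satisfaction problems on more than two colors. *CP 2016*.
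6. T. Koana, S. Kumabe and J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
7. S. Li and D. Scheder. Impatient PPSZ – a faster algorithm for CSP. *ISAAC 2021*. arXiv:2109.02795.
8. OpenAI. The exponential time hypothesis is false. Preprint, October 2026. github.com/openai/math.
9. A. Srinivasan. Distributions on level-sets with applications to approximation algorithms. *FOCS 2001*.
10. R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoretical Computer Science* 348, 2005.
11. O. Zamir. Faster algorithm for Unique $(k,2)$-CSP. *ESA 2022*. arXiv:2110.03122.
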